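# The exact set of blow-up masses for the Finsler $N$-Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove mass quantization for $-Q_{F_n}u_n=V_nWe^{u_n}$ in every dimension $N\ge2$. The anisotropy may depend on $x$ and $n$, and need not be even, differentiable or strictly convex. The potentials may change sign, and $W$ is a homogeneous weight of any degree $a>-N$. We list the possible masses explicitly and show that every mass in the list occurs. For the equation $-\Delta_Nu=e^u$ we construct clusters of any number of bubbles. The same tools give the optimal inequality $\sup u+(N-1)\inf u\le C$ without any bound on the mass or the boundary oscillation, which solves a problem of Esposito and Lucia.

## 1. Introduction

### Setting

Write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $N'=N/(N-1)$. A *gauge* is a convex, positively 1-homogeneous function $F$ on $\mathbb R^N$ that is positive away from $0$. Put
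$$\rho(x)=\max_{F(\xi)\le1}(-x\cdot\xi),\qquad \mathcal B_r(p)=\{x:\rho(x-p)<r\},\qquad \kappa=|\mathcal B_1|,$$
$$\gamma_1=\frac{N^2}{N-1},\qquad M=M_F=N\kappa\gamma_1^{N-1}.$$
Euclidean balls are denoted by $B_r$.

A *Finsler structure* is a function $F(x,\xi)$ that is measurable in $x$, is a gauge in $\xi$, and satisfies $\Lambda^{-1}|\xi|\le F\le\Lambda|\xi|$. Let $\Phi=F^N/N$. We say that $-Q_Fu=f$ if $u\in W^{1,N}_{loc}$ and there is a measurable field $\sigma$ with
$$\sigma\in\partial_\xi\Phi(x,\nabla u)\ \text{ a.e.},\qquad -\operatorname{div}\sigma=f .$$
For differentiable $F$ this is the usual operator $Q_Fu=\operatorname{div}(F^{N-1}F_\xi)$.

### Known results

Consider solutions of $-Q_Fu_n=V_ne^{u_n}$ with $\int e^{u_n}\le C$, where the continuous potentials $V_n\ge0$ converge uniformly.

* **Quantization.** Answering a question of Brezis and Merle [2], Li and Shafrir [12] proved that for the planar Laplacian every blow-up mass lies in $8\pi\mathbb N$. Esposito and Lucia [7] obtained $M\mathbb N$ for the $N$-Laplacian. Huang, Li, Ye and Zhou [11] obtained $M\mathbb N$ for a fixed even $C^2$ norm. They also showed that the mass at $p$ equals $M$ if $u_n+N\log|x-p|\le C$. Their proof uses the classification of Ciraolo and Li [6], which assumes that $F^2$ is uniformly convex.
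* **Weights.** For $-\Delta u_n=|x|^{2\alpha}V_ne^{u_n}$ in the plane, with $\alpha>0$ and $V_n$ positive and uniformly Lipschitz, Tarantello [17] showed that the mass lies in $8\pi\mathbb N\cup8\pi(1+\alpha+\mathbb N_0)$. For $N\ge3$ there are results on entire solutions with weights, such as [13, 18], but I know of no local quantization theorem.
* **Sharpness.** X. Chen [5] showed that every multiple of $8\pi$ occurs for the planar Laplacian. I know of no such result for $N\ge3$ or for non-quadratic gauges.
* **The sup+inf inequality.** The proofs in [7, 11] rest on $\sup u+C_1\inf u\le C$ for $C_1>N-1$. For the planar Laplacian, the optimal value $C_1=1$ is due to Shafrir, to Brezis–Li–Shafrir and, for log-Hölder potentials, to Chen and Lin [3]. For the $N$-Laplacian, Esposito and Lucia [8] recently reached $C_1=N-1$, assuming bounds on $\int e^u$ and on the boundary oscillation. They pose the removal of these assumptions as an open problem.

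### New results

Let $W$ be continuous and positive on $\mathbb R^N\setminus\{0\}$, and positively homogeneous of degree $a>-N$. The unweighted case is $W\equiv1$. Put
$$b=N+a,\qquad H(t)=bt-Nt^{N'},\qquad t_c=(b/\gamma_1)^{N-1}.$$
The function $H$ is strictly concave on $[0,\infty)$, with its maximum at $t_c$. For each integer $0\le k<t_c$, let $k^*>t_c$ be the solution of $H(k^*)=H(k)$. Define
$$\mathcal T_a=\mathbb N\ \cup\bigcup_{0\le k<t_c}(k^*+\mathbb N_0).$$
Then $0^*=(1+a/N)^{N-1}$ and $\mathcal T_0=\mathbb N$.

Our hypothesis on a domain $\Omega$ is the following.

**(H)** We have $-Q_{F_n}u_n=f_n:=V_nWe^{u_n}$ and $\sup_n\int We^{u_n}<\infty$. The $F_n$ are Finsler structures with a common $\Lambda$, and the $V_n$ are measurable and uniformly bounded. Locally uniformly, $F_n\to F$ and $V_n\to V$, where $F$ and $V$ are continuous.

**Theorem 1 (quantization).** *Assume (H). Along a subsequence there is a finite set $S$ such that $u_n\to u$ locally uniformly in $\Omega\setminus S$, where $u$ is either continuous or identically $-\infty$, and*
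$$f_n\rightharpoonup\mu=VWe^u\,dx+\sum_{p\in S}\alpha_p\delta_p .$$
*For $p\in S$ put $M_p=M_{F(p,\cdot)}$. Put $a_p=a$ if $p=0$, and $a_p=0$ otherwise.*

(a) *For every $p\in S$, we have $V(p)>0$ and $\alpha_p\in M_p\mathcal T_{a_p}$.*

(b) *If $S\neq\emptyset$ then $u\equiv-\infty$, except possibly when $S=\{0\}$ and $\alpha_0/M_0$ is an integer in $[1,t_c]$. This exception cannot occur if $a<N'$.*

(c) *If $u_n+(N+a_p)\log|x-p|\le C$ near $p\in S$, then $\alpha_p=(1+a_p/N)^{N-1}M_p$.*

For $W\equiv1$ this contains the main theorem of [11]. It extends that theorem to all $\ell^q$ norms with $1\le q\le\infty$, to crystalline and non-reversible gauges, and to continuous $x$-dependent structures.

**Theorem 2 (every listed mass occurs).** *Let $F$ be any gauge, $W=\rho^a$ with $a>-N$, and $t\in\mathcal T_a$. There are continuous $V_n\to1$ uniformly and solutions of $-Q_Fu_n=V_nWe^{u_n}$ in $\mathcal B_1$, with bounded mass and bounded oscillation on $\partial\mathcal B_1$, such that $V_nWe^{u_n}\rightharpoonup tM\delta_0$.*

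So the set of blow-up masses is exactly $M\mathcal T_a$. In the setting of [11] it is exactly $M\mathbb N$. Here are two weighted examples.

* For $N=a=3$, we get $\mathcal T_a=\mathbb N\cup\big(\frac{3+\sqrt5}{2}+\mathbb N_0\big)$.
* For $N=2$ and $a=2\alpha$, we get $k^*=1+\alpha-k$. For non-integer $\alpha>1$ this gives masses outside Tarantello's list, so her Lipschitz bound cannot be replaced by uniform convergence.

The potentials in Theorem 2 need not be constant. In the unweighted Euclidean case they can be taken constant.

**Theorem 3.** *For all $N\ge2$ and $j\in\mathbb N$ there are solutions of $-\Delta_Nu_n=e^{u_n}$ in $B_1$, with bounded mass, such that $e^{u_n}\rightharpoonup jM\delta_0$.*

**Theorem 4 (optimal sup+inf).** *Let $F$ be any gauge and let $K\subset\Omega$ be compact. Suppose that $A^{-1}\le V\le A$, and that $|V(x)-V(y)|\le A/|\log|x-y||$ for $0<|x-y|\le\frac12$. Then every solution of $-Q_Fu=Ve^u$ in $\Omega$ satisfies*
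$$\max_Ku+(N-1)\inf_\Omega u\le C(F,A,K,\Omega).$$

Already for $F=|\cdot|$, Theorem 4 solves the problem posed in [8].

The proof of Theorem 1 uses no classification theorem and no $C^1$ estimate. It rests on two sharp capacity inequalities (Lemma 2.3) and on a Pohozaev relation that needs only convexity (Lemma 3.2).

## 2. Estimates for general Finsler structures

By homogeneity,
$$\sigma\cdot\nabla u=F(x,\nabla u)^N,\qquad \sigma\cdot\xi\le F(x,\nabla u)^{N-1}F(x,\xi).\tag{2.1}$$
Hence $\sigma\cdot\nabla u\ge c|\nabla u|^N$ and $|\sigma|\le C|\nabla u|^{N-1}$. Serrin's estimates [16] need only these two inequalities. They state that if $-Q_Fu=f$ in $B_2$ and $\|f\|_{L^q}\le A$ for some $q>1$, then every function $v=\pm u+\text{const}$ satisfies:

* **(S1)** $\sup_{B_1}v\le C(\|v_+\|_{L^N(B_2)}+1)$.
* **(S2)** If $v\ge0$ in $B_2$, then $\sup_{B_1}v\le C(\inf_{B_1}v+1)$.
* **(S3)** A Hölder norm and the $W^{1,N}$ norm of $v$ on $B_1$ are bounded in terms of $\|v\|_{L^\infty(B_2)}$.

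We also use Moser's inequality [15]. For a ball $B$ and $\varphi\in W_0^{1,N}(B)$,
$$\int_B\exp\Big(N(N|B_1|)^{\frac1{N-1}}\big(|\varphi|/\|\nabla\varphi\|_N\big)^{N'}\Big)\le C|B|.\tag{2.2}$$
In particular, $u\in W^{1,N}_{loc}$ implies $We^u\in L^q_{loc}$ for some $q>1$. So all our solutions are continuous.

**Lemma 2.1 (limits).** *Let $-Q_{F_n}u_n=f_n$. Suppose that $F_n\to F$ and $u_n\to u$ locally uniformly, and that $f_n\to f$ in $L^q_{loc}$ for some $q>1$. Then $-Q_Fu=f$, with $\sigma$ a weak subsequential limit of $\sigma_n$.*

*Proof.* By (S3) we may assume that $\nabla u_n\rightharpoonup\nabla u$ in $L^N_{loc}$ and $\sigma_n\rightharpoonup\sigma$ in $L^{N'}_{loc}$. Let $0\le\zeta\in C_c^\infty$. Testing with $\zeta(u_n-u)$ gives $\int\zeta\sigma_n\cdot\nabla u_n\to\int\zeta\sigma\cdot\nabla u$. By weak lower semicontinuity we can therefore pass to the limit in
$$\int\zeta\,\Phi_n(x,\xi)\ge\int\zeta\,[\Phi_n(x,\nabla u_n)+\sigma_n\cdot(\xi-\nabla u_n)].$$
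Since $\zeta$ and $\xi\in\mathbb Q^N$ are arbitrary, $\sigma\in\partial_\xi\Phi(x,\nabla u)$ a.e. ∎

**Lemma 2.2 (small mass).** *There are $\varepsilon_0,C>0$, depending on $N,\Lambda,W,A$, with the following property. If $|Q_Fu|\le AWe^u$ in $B_r(x)$ and $\int_{B_r(x)}We^u\le\varepsilon_0$, then $r^N(|x|+r)^ae^{u(x)}\le C$.*

*Proof.* Since $b>0$, the equation $\ell^N(|y|+\ell)^ae^{u(y)}=1$ defines a continuous function $\ell(y)>0$. Let $y_0$ maximize $(r/2-|y-x|)/\ell(y)$ on $\overline B_{r/2}(x)$. If the maximum is at most $4$, then $\ell(x)\ge r/8$ and we are done.

Otherwise put $\ell_0=\ell(y_0)$. On $B_{2\ell_0}(y_0)$ we have $\ell\ge\ell_0/2$. Therefore $v(z)=u(y_0+\ell_0z)-u(y_0)\le C$ on $B_2$. The right-hand side of the equation for $v$ is bounded by a multiple of
$$W(y_0+\ell_0z)/(|y_0|+\ell_0)^a.$$
Uniformly in $y_0$ and $\ell_0$, this function is bounded in $L^q(B_2)$ for some $q>1$, and its integral over $B_1$ is bounded below. Since $v(0)=0$, (S2) gives $v\ge-C$ on $B_1$. Thus $\int_{B_{\ell_0}(y_0)}We^u\ge c$, which is impossible if $\varepsilon_0<c$. ∎

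In the rest of this section, $\rho$, $\kappa$ and $\mathcal B_r$ refer to a fixed gauge $F_0$. Put
$$\gamma(m)=\Big(\frac m{N\kappa}\Big)^{1/(N-1)},\qquad\text{so that }\ \gamma(M)=\gamma_1 .$$
We have $F_0(-\nabla\rho)=1$ a.e. and $\int g(\rho)\,dx=N\kappa\int g(s)s^{N-1}ds$.

If $v=u+\text{const}>0$ and $\psi\ge0$, then (2.1) and Young's inequality give Picone's inequality (compare [1]):
$$\sigma\cdot\nabla(\psi^Nv^{1-N})\le F(x,\nabla\psi)^N.\tag{2.3}$$

**Lemma 2.3 (capacity inequalities).** *Let $\lambda^{-1}F_0\le F\le\lambda F_0$ and $-Q_Fu=f\ge0$ near $\overline{\mathcal B}_R$. Put $m(s)=\int_{\mathcal B_s}f$. For $0<r<R$,*
$$\min_{\partial\mathcal B_r}u-\max_{\partial\mathcal B_R}u\le\lambda^{N'}\gamma(m(R))\log\frac Rr,\tag{2.4}$$
$$\max_{\partial\mathcal B_r}u-\min_{\partial\mathcal B_R}u\ge\lambda^{-N'}\gamma(m(r))\log\frac Rr.\tag{2.5}$$

*Proof.* Let $k$ be the left side of (2.4). We may assume $k>0$. Testing with $\varphi=\min\{(u-\max_{\partial\mathcal B_R}u)_+,k\}$ gives $\int F(x,\nabla\varphi)^N\le k\,m(R)$. If $\rho(\theta)=1$, then $-\frac d{ds}\varphi(s\theta)\le F_0(\nabla\varphi(s\theta))$. Hölder's inequality along rays therefore gives $\int F_0(\nabla\varphi)^N\ge N\kappa k^N(\log\frac Rr)^{1-N}$. This proves (2.4).

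For (2.5), let $v=u-\min_{\partial\mathcal B_R}u+\varepsilon$. Testing with $(\varepsilon-v)_+$ shows that $v\ge\varepsilon$ in $\mathcal B_R$. Put $k=\max_{\partial\mathcal B_r}v$ and $\psi=\log(R/\rho)/\log(R/r)$. Test with the continuous function that equals $1$ in $\mathcal B_r$ and $\min\{1,k^{N-1}\psi^Nv^{1-N}\}$ in $\mathcal B_R\setminus\mathcal B_r$. By (2.3),
$$m(r)\le k^{N-1}\lambda^NN\kappa\,(\log\tfrac Rr)^{1-N}.$$
Now let $\varepsilon\to0$. ∎

As in [12], we combine such estimates with a Harnack inequality on spheres. Suppose $|Q_Fu|\le AWe^u$. Let $\overline w(s)$ and $\underline w(s)$ be the maximum and minimum of $w=u+b\log\rho$ on $\partial\mathcal B_s$. If $w\le L$ on $\{s/2\le\rho\le2s\}$, then (S2), applied to $C-u(s\,\cdot)-b\log s$ along a chain of balls, gives
$$\overline w(s)\le\theta\,\underline w(s)+C.\tag{2.6}$$
The constants $\theta\in(0,1)$ and $C$ may depend on $L$, but not on $u$ or $s$.

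**Lemma 2.4 (oscillation).** *Suppose that in $B_2$ we have $|Q_Fu|\le A$ and*
$$\int_{\{s<u<t\}}|\nabla u|^N\le A(t-s)\quad\text{for all }s<t.\tag{T}$$
*Then $\operatorname{osc}_{B_1}u\le C(N,\Lambda,A)$.*

*Proof.* Let $c$ be a median of $u$ on $B_2$. The Sobolev–Poincaré inequality in $L^{4N}$, applied to $\min\{(u-c)_\pm,t\}$, gives $|\{|u-c|>t\}|\le Ct^{4-4N}$. Since $4N-4>N$, we get $\|u-c\|_{L^N(B_2)}\le C$. Now apply (S1). ∎

Condition (T) is invariant under dilations and under adding constants. It holds with $A=C\|f\|_{L^1}$ whenever the truncations $\min\{\max\{u,s\},t\}$ are constant on the boundary, because we can then test with them after subtracting that constant.

## 3. A Pohozaev relation for arbitrary gauges

In this section $F$ does not depend on $x$. If $-\operatorname{div}\sigma=f$ in an annulus $\{r<\rho<R\}$, define the *flux* $m$ by
$$\int\varphi(\rho)\,\sigma\cdot\nabla\rho\,dx=-\int\varphi(s)m(s)\,ds\qquad\text{for }\varphi\in C_c(r,R).$$
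The equation gives $m(s')-m(s)=\int_{\{s<\rho<s'\}}f$. If the equation holds in the whole ball, then $m(s)=\int_{\mathcal B_s}f$.

Given a locally Lipschitz function $m\ge0$, the *radial solution with flux $m$* is $U=U(\rho)$, where $U'(s)=-\gamma(m(s))/s$. Its field is
$$\tau=-\frac{m(\rho)\,x}{N\kappa\rho^N},\qquad -\operatorname{div}\tau=\frac{m'(\rho)}{N\kappa\rho^{N-1}}.$$

The following observation replaces strict convexity. At a.e. $x$ the convex function $\rho$ is differentiable, and then $-\nabla\rho(x)$ is the *unique* maximizer in the definition of $\rho(x)$. Minimize $\Phi(\xi)-\tau(x)\cdot\xi$ first on each level set of $F$, and then over the level. This shows that $\nabla U(x)$ is its unique minimizer. So $\tau\in\partial\Phi(\nabla U)$, and for a.e. $x$ the excess
$$E(x,\xi)=\Phi(\xi)-\Phi(\nabla U)-\tau\cdot(\xi-\nabla U)\ge0$$
vanishes only at $\xi=\nabla U(x)$. For any $\sigma\in\partial\Phi(\nabla u)$, convexity gives
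$$(\sigma-\tau)\cdot(\nabla u-\nabla U)\ge E(x,\nabla u).\tag{3.1}$$
Moreover, on a compact annulus,
$$\int E(x,\xi_n(x))\,dx\to0\quad\Longrightarrow\quad\xi_n\to\nabla U\ \text{ in }L^N.\tag{3.2}$$
Indeed, $E(x,\cdot)$ is continuous and coercive with a unique zero, which gives a.e. convergence along subsequences. The bound $|\xi|^N\le C(E+1)$ gives equi-integrability.

Write $A_r=\{r\le\rho\le2r\}$. Fix a smooth nonincreasing $\eta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\eta_r=\eta(\rho/r)$.

**Lemma 3.1.** *Let $-Q_Fu_n=f_n$ on annuli exhausting $\mathbb R^N\setminus\{0\}$. Suppose that $f_n\to0$ locally uniformly and that the fluxes tend to a constant $m\ge0$. Suppose also that $\limsup_n\operatorname{osc}_{A_r}u_n\le C$, with $C$ independent of $r$. Then there are constants $c_n$ such that*
$$u_n-c_n\to U=-\gamma(m)\log\rho$$
*locally uniformly and strongly in $W^{1,N}_{loc}(\mathbb R^N\setminus\{0\})$.*

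*Proof.* Choose $c_n$ so that $u_n-c_n=U$ at one fixed point. By (S3) and Lemma 2.1, a subsequence converges to a solution $u$ of $Q_Fu=0$, with flux $m$ and with $\operatorname{osc}_{A_r}u\le C$. Put $z=u-U$ and
$$J(r)=\int z\,(\sigma-\tau)\cdot\nabla\eta_r.$$
The fluxes of $\sigma$ and $\tau$ agree, so $J(r)$ is unchanged if we subtract from $z$ its mean on $A_r$. By Poincaré's inequality, (S3) and scaling,
$$|J(r)|\le C\|\nabla z\|_{L^N(A_r)}\le C.$$
Testing with $(\eta_R-\eta_r)z$ and using (3.1) gives
$$\int_{\{2r<\rho<R\}}E(x,\nabla u)\le|J(r)|+|J(R)|.$$
Hence $E(x,\nabla u)$ is integrable on $\mathbb R^N$. By (3.2) and scaling, $\|\nabla z\|_{L^N(A_r)}\to0$ as $r\to0$ and as $r\to\infty$. So $J\to0$ at both ends. It follows that $E(x,\nabla u)=0$ a.e., and $u=U$.

Finally, test the difference of the equations with $\zeta(u_n-c_n-U)$, where $\zeta\ge0$ is a cutoff. This gives $\int\zeta E(x,\nabla u_n)\to0$, and (3.2) applies. ∎

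Put
$$P(m)=bm-\tfrac{N-1}N\,m\gamma(m)=M\,H(m/M).$$
Then $P'=b-\gamma$, which vanishes at $m_c=Mt_c$. For smooth uniformly convex norms, Pohozaev identities were combined with rescaling at infinity in [6, 13]. The next lemma does this for every gauge, and allows a point mass at the origin.

**Lemma 3.2.** *Let $-Q_Fu=f=We^u$ in $\mathbb R^N\setminus\{0\}$, with $\int f<\infty$, and assume (T). Suppose the flux increases from $m_0\ge0$ at the origin to $m_\infty$ at infinity. Then $P(m_0)=P(m_\infty)$. In particular $m_0<m_c<m_\infty$.*

*Proof.* Lemma 2.2, applied in $B_{|x|/2}(x)$, shows that $\rho^Nf$ is bounded. By Lemma 2.4, $\operatorname{osc}_{A_r}u\le C$ for all $r$. Since $f\in L^1$, it follows that $\rho^Nf\to0$ at $0$ and at $\infty$. So Lemma 3.1 applies to $u(r\,\cdot)$, both as $r\to0$ and as $r\to\infty$.

Let $\zeta=\eta_R-\eta_r\ge0$ and $u_\lambda(x)=u(\lambda x)$. By convexity,
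$$0\le\int\zeta\,[\Phi(\nabla u_\lambda)-\Phi(\nabla u)-\sigma\cdot\nabla(u_\lambda-u)].$$
By a change of variables and the equation, the right side equals
$$\int[\zeta(x/\lambda)-\zeta(x)]\,\Phi(\nabla u)-\int(\zeta f-\sigma\cdot\nabla\zeta)(u_\lambda-u).$$
This expression vanishes at $\lambda=1$. It is differentiable there, because $(u_\lambda-u)/(\lambda-1)\to x\cdot\nabla u$ in $L^N_{loc}$. So its derivative at $\lambda=1$ is zero. Integration by parts along rays gives $\int\zeta f\,x\cdot\nabla u=-b\int\zeta f-\int f\,x\cdot\nabla\zeta$. Therefore
$$b\int\zeta f=\int\big[(x\cdot\nabla\zeta)(\Phi(\nabla u)-f)-(\sigma\cdot\nabla\zeta)(x\cdot\nabla u)\big].$$

Let $r\to0$ and $R\to\infty$. The left side tends to $b(m_\infty-m_0)$. By the strong convergence in Lemma 3.1 and the definition of the flux, the contribution of $\eta_R$ to the right side tends to
$$-\kappa\gamma(m_\infty)^N+m_\infty\gamma(m_\infty)=\tfrac{N-1}Nm_\infty\gamma(m_\infty).$$
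In the same way, the contribution of $-\eta_r$ tends to $-\frac{N-1}Nm_0\gamma(m_0)$. This gives $P(m_0)=P(m_\infty)$. The last assertion follows because $m_0<m_\infty$ and $P$ is strictly concave. ∎

## 4. Proof of Theorem 1

### Step 1. Compactness

This step also applies to solutions on domains exhausting $\mathbb R^N$.

Pass to a subsequence with $We^{u_n}\rightharpoonup\nu$, and let $S$ be the set of atoms of $\nu$. If $\nu(\{x\})<\varepsilon_0$, then $u_n$ is bounded above near $x$ by Lemma 2.2. So every atom has mass at least $\varepsilon_0$. Thus $S$ is finite, and it consists exactly of the points near which the sequence is not bounded above.

By (S2), (S3) and Lemma 2.1, a subsequence converges locally uniformly on the connected set $\Omega\setminus S$. The limit is either $-\infty$ or a solution $u$ of the limit equation. Hence $\mu=V\nu$ has the stated form.

Suppose that $p\in S$ and $V(p)\le0$. Given $\delta>0$, choose a small ball $B$ about $p$ and a constant $c$ such that, for large $n$, $\int_B(f_n)_+\le\delta$ and $u_n\le c$ on $\partial B$. Testing with $\varphi=\min\{(u_n-c)_+,t\}$ gives $\|\nabla\varphi\|_N^N\le C\delta t$. By (2.2),
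$$|B\cap\{u_n>c+t\}|\le C\exp\big(-t\,\delta^{-1/(N-1)}/C\big).$$
For small $\delta$ this bounds $We^{u_n}$ in $L^q(B)$ for some $q>1$, a contradiction. So $V(p)>0$.

We now work near $p$. If $p\ne0$, we absorb $W$ into $V_n$ and translate $p$ to $0$, so that the weight becomes $1$. By adding a constant to $u_n$ we arrange that $V(0)=1$. From now on $\rho$, $\gamma$ and $M$ refer to $F_0=F(0,\cdot)$. Lemma 2.3 applies for large $n$, with $\lambda$ as close to $1$ as we wish on small balls. Write $\alpha=\mu(\{0\})$.

### Step 2. If $\alpha>m_c$, then $u\equiv-\infty$

Suppose not. Fix a small $R$ and let $n\to\infty$ in (2.5). This gives $\max_{\partial\mathcal B_r}u\ge b'\log(1/r)-C$ for some $b'>b$. But Lemma 2.2 gives $u\le b\log(1/\rho)+C$ near $0$, a contradiction.

For the weight $1$ we have $M>m_c$. So at an unweighted point, an atom of mass at least $M$ forces $u\equiv-\infty$.

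### Step 3. Finding a scale that carries mass

**Claim.** *Let $0<\alpha'<\alpha$. Along a subsequence there are $s_n\to0$ such that the limit measure $\hat\mu$ of the rescaled solutions $v_n=u_n(s_n\cdot)+b\log s_n$ satisfies*
$$m_0:=\hat\mu(\{0\})<m_\infty:=\hat\mu(\mathbb R^N),\qquad\alpha'\le m_\infty\le\alpha .$$

Note that $v_n$ satisfies (H) on balls exhausting $\mathbb R^N$, with limit gauge $F_0$ and limit potential $1$.

To prove the claim, choose $\alpha'<\beta_1<\beta_2<\alpha$ with $m_c\notin[\beta_1,\beta_2]$. Let $r_n<R_n$ be the radii at which $\int_{\mathcal B_r}f_n$ equals $\beta_1$ and $\beta_2$. Both tend to $0$. Let $L_n$ be the maximum of $w_n=u_n+b\log\rho$ on $\{r_n/2\le\rho\le2R_n\}$.

Suppose $L_n\to-\infty$. By Lemma 2.3 there is $c>0$ such that, for $r_n\le s\le R_n$,
$$\underline w_n(s)\le\begin{cases}L_n-c\log(s/r_n)&\text{if }\beta_1>m_c,\\ L_n-c\log(R_n/s)&\text{if }\beta_2<m_c.\end{cases}$$
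In both cases (2.6), with $L=0$, gives
$$\beta_2-\beta_1\le C\int_{r_n}^{R_n}e^{\overline w_n(s)}\frac{ds}s\le Ce^{\theta L_n}\to0,$$
a contradiction.

So along a subsequence there are $s_n\in[r_n/2,2R_n]$ with $\overline w_n(s_n)\ge-C$. By Step 1, $\hat\mu(\mathbb R^N\setminus\{0\})>0$. Also $m_\infty\ge\hat\mu(\overline{\mathcal B}_2)\ge\beta_1$, and $m_\infty\le\alpha$ because $s_n\to0$. This proves the claim.

One of the following now holds:

* **(I)** $\hat\mu$ has an atom away from the origin.
* **(II)** $m_0<m_c<m_\infty$ and $P(m_0)=P(m_\infty)$.

Indeed, if (I) fails, then $v_n$ converges in $\mathbb R^N\setminus\{0\}$ to a solution of $-Q_{F_0}v=We^v$, whose flux is $\hat\mu(\mathcal B_s)$. For a fixed small $r$, we have $v_n\le C+b\log s_n\to-\infty$ on $\partial\mathcal B_{r/s_n}$. So for fixed levels and large $n$ we can test with truncations of $v_n$, and (T) for $v$ follows by lower semicontinuity. Lemma 3.2 then gives (II).

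Let $\mathcal A_W$ be the set of all values $\mu(\{0\})\ge0$ arising from sequences that satisfy (H) near $0$ with weight $W$, $F(0,\cdot)=F_0$ and $V(0)=1$. Then $m_0\in\mathcal A_W$, and the other atoms of $\hat\mu$ have masses in $\mathcal A_1$. Since $\alpha'$ is arbitrary, $\alpha$ lies in any closed set that contains all the resulting values $m_\infty$.

### Step 4. The weight $1$

Nonzero elements of $\mathcal A_1$ are at least $\varepsilon_0$, which may be taken to depend only on $F_0$. Let $0<\alpha\in\mathcal A_1$. After translations tending to $0$, we may assume that the maximum of $u_n$ on a fixed ball is attained at $0$.

In case (I) it follows that $v_n(0)\to\infty$, so $0$ is an atom of $\hat\mu$ as well. Hence in case (I) there are at least two atoms, and each has mass at most $\alpha-\varepsilon_0$.

Let $\alpha_*=\inf(\mathcal A_1\setminus\{0\})$. If $\alpha<\alpha_*+\varepsilon_0$, then (I) is impossible, and (II) gives $\alpha>m_c$. Thus $\alpha_*\ge m_c$. Consequently, in case (II) we always have $m_0=0$, and so $m_\infty=M$.

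We now show by induction on $\lfloor\alpha/\varepsilon_0\rfloor$ that $\alpha\in M\mathbb N$. In case (I), all atoms of $\hat\mu$ have masses in $M\mathbb N$ by the induction hypothesis. By Step 2, $\hat\mu$ is then purely atomic. So $m_\infty\in M\mathbb N$ in both cases, and therefore $\alpha\in M\mathbb N$.

### Step 5. General weights

In case (I), Steps 4 and 2 give $m_\infty\in m_0+M\mathbb N$. In particular $m_0\le\alpha-M$.

If $\alpha\le m_c$, then (II) is impossible. Induction on $\lfloor\alpha/M\rfloor$ therefore gives
$$\mathcal A_W\cap[0,m_c]\subset M\mathbb N_0.\tag{4.1}$$
So in case (II) we have $m_0=kM$ for an integer $0\le k<t_c$, and $m_\infty=k^*M$. The set $\mathcal T_a\cup\{0\}$ is closed and is stable under adding $1$. A second induction on $\lfloor\alpha/M\rfloor$ proves (a).

Statement (b) follows from Step 2, Step 4 and (4.1).

For (c), the bound $u_n+b\log|x|\le C$ is inherited by $v_n$, and it excludes (I). So every sequence with this bound and with $\alpha>0$ has $\alpha>m_c$. Applying this fact to $v_n$, for which $m_0<m_c$, gives $m_0=0$. Hence $m_\infty=0^*M$ for every $\alpha'$, and so $\alpha=0^*M$. ∎

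## 5. Proof of Theorem 2

We distinguish two cases.

* **Case A:** $t=k^*+j$ with $j\ge0$. We use one central bubble, with $k$ ordinary bubbles far inside it and $j$ far outside it. The index set is $I=\{0,\dots,k+j\}$.
* **Case B:** $t=j\in\mathbb N$. We set $k=0$ and use only the $j$ outer bubbles. The index set is $I=\{1,\dots,j\}$.

We prescribe the right-hand side on the cores of the bubbles and truncate it elsewhere. We then show that the truncation is inactive, as in the penalization method of del Pino and Felmer. All constants below are independent of $n$.

### Profiles

Let $\mathsf m$ be an increasing solution on $\mathbb R$ of $\mathsf m'=P(\mathsf m)-P(kM)$ that goes from $kM$ to $k^*M$. Both zeros of the right side are simple, so both limits are approached exponentially.

Put $\omega_0=\log(\mathsf m'/N\kappa)$. Then $\omega_0'=b-\gamma(\mathsf m)$. Hence
$$\omega_0(s)=-c_\pm|s|+O(1)\quad\text{as }s\to\pm\infty,$$
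where $c_+=\gamma(k^*M)-b>0$ and $c_-=b-\gamma(kM)>0$. The function $U_0=\omega_0(\log\rho)-b\log\rho$ is a radial solution with flux $\mathsf m(\log\rho)$, and $-Q_FU_0=We^{U_0}$ away from $0$. If $k=0$, it extends continuously to $0$ and solves the equation there too.

For $i\ge1$, let $\omega_i$ be the function obtained in the same way with $b=N$ and $k=0$. The corresponding mass is $M$, and $\omega_i(s)=-N's+O(1)$ as $s\to+\infty$.

### The auxiliary problem

Fix distinct points $q_0,\dots,q_{k+j}\in\partial\mathcal B_1$. Let $r_i=e^{-n^2}$ for $1\le i\le k$, and $r_i=e^{n^2}$ for $i>k$. Given parameters $T_i\in[2n,n^3]$, put
$$p_i=r_iq_i,\quad\delta_i=r_ie^{-T_i}\quad(i\ge1),\qquad p_0=0,\quad\delta_0=1.$$
Define
$$s_i=\log\frac{\rho(x-p_i)}{\delta_i},\qquad g_i=\frac{e^{\omega_i(s_i)}}{\rho(x-p_i)^N},\qquad d=\min_{0\le i\le k+j}\rho(x-p_i).$$
Thus $g_0=We^{U_0}$. For $i\ge1$ let $U_i=\log(g_i/W(p_i))$. This is a radial solution about $p_i$ with right-hand side $g_i$.

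Let $\chi(s)=\min\{1,(n+1-s)_+\}$. Put $\chi_i=\chi(s_i)$, except that $\chi_0=\chi(|s_0|)$ if $k\ge1$. For large $n$ the supports of the $\chi_i$, $i\in I$, are disjoint. On $D=\mathcal B_{\exp(2n^2)}$ define
$$h=e^{-\sqrt n}d^{-N}\min\{1,(e^{n^2}\rho)^{b/2}\},$$
$$f[u,T]=\sum_{i\in I}\chi_ig_i+\Big(1-\sum_{i\in I}\chi_i\Big)\min\{We^u,h\}.$$
The last term has integral $O(n^3e^{-\sqrt n})$. Finally put
$$e_i=(u-U_i)(p_i+\delta_iq_0),\qquad w=u+\log(d^NW).$$

We claim that there are $u$ and $T$ such that:

1. $-Q_Fu=f[u,T]$ in $D$, and $u$ is constant on $\partial D$.
2. In Case A, $e_0=0$. In Case B, $w(e^{n^2}q_0)=-n^2$.
3. For $i\ge1$, $T_i=\Pi(T_i-e_i)$, where $\Pi$ is the projection onto $[2n,n^3]$.

Fix $n$, and give $C(D)$ the topology of locally uniform convergence. For some $q>1$, the map $(u,T)\mapsto f[u,T]$ is continuous into $L^q(D)$ and has bounded range.

For given $f$, the minimizers of $\int\Phi(\nabla v)-fv$ on $W_0^{1,N}(D)$ form a nonempty convex set. They solve $-Q_Fv=f$, by the chain rule for subdifferentials of continuous convex functionals. By (S1) and (S3), they lie in a fixed compact subset of $C(D)$. By lower semicontinuity, the map from $f$ to its set of minimizers has closed graph.

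Send $(u,T)$ to the set of pairs $\big(v+c,(\Pi(T_i-e_i))_i\big)$. Here $v$ is a minimizer for $f[u,T]$, the constant $c$ is chosen so that $v+c$ satisfies condition 2, and $e_i$ is computed from $(u,T)$. This map has nonempty convex values, closed graph and relatively compact range. The Kakutani–Fan–Glicksberg theorem [10] gives a fixed point, which proves the claim.

### Oscillation

We have $0\le f\le Cd^{-N}$ and $\int f\le C$, so (T) holds. By Lemma 2.4, for a small $c>0$,
$$\operatorname{osc}_{B_{cd(x)}(x)}u\le C\qquad\text{whenever }\rho(x)\le\tfrac12e^{2n^2}\text{ and }d(x)>0.\tag{5.1}$$
The same bound holds for $w$.

### The cores

Rescale about $p_i$ by the factor $\delta_ie^n$. If $i=0$ and $k\ge1$, also rescale by $e^{-n}$. In each case the rescaled right-hand side tends to $0$ locally uniformly away from the origin. By (5.1), Lemma 3.1 applies. It shows that the oscillation of $u-U_i$ tends to $0$ on the closure of each annulus where $0<\chi_i<1$.

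Now consider the ball or annulus $K_i=\{\chi_i=1\}$, on which $f=g_i$. Let $\tilde U$ be the radial solution about $p_i$ with the same flux as $u$, and let $\tau$ be its field. If $K_i$ is a ball, we may take $\tilde U=U_i$. If it is an annulus, the fluxes of $\tilde U$ and $U_0$ differ by $O(n^3e^{-\sqrt n})$, so $\operatorname{osc}_{K_0}(\tilde U-U_0)\to0$.

Put $z=u-\tilde U$. We show that $z(K_i)=z(\partial K_i)$. Otherwise some interval $(c,c')\subset z(K_i)$ is disjoint from $z(\partial K_i)$. The function $\varphi=\min\{\max\{z,c\},c'\}$ is then nonconstant on $K_i$, but constant on each component of $\partial K_i$. The fields $\sigma$ and $\tau$ have the same divergence and the same flux, so $\int_{K_i}(\sigma-\tau)\cdot\nabla\varphi=0$. By (3.1), $\nabla\varphi=0$, a contradiction.

Thus $\operatorname{osc}_{K_i}z$ is at most the sum of the oscillations of $z$ on the boundary spheres. We conclude that
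$$u-U_i=e_i+o(1)\quad\text{uniformly on }\operatorname{supp}\chi_i.\tag{5.2}$$

### The necks

On each annulus below, the enclosed mass is $m+O(n^3e^{-\sqrt n})$, where $m$ is $k^*M$, $kM$ and $M$ respectively. The logarithmic length is $O(n^3)$. Lemma 2.3 and (5.1) therefore show that $u+\gamma(m)\log\rho(\cdot-p_i)$ has bounded oscillation there, where $p_i$ is the centre of the annulus. Together with (5.2), this gives
$$\begin{aligned}
w&=-c_+\log\rho+O(1)&&\text{for }e^n\le\rho\le\tfrac12e^{n^2}&&\text{(Case A)},\\
w&=c_-\log\rho+O(1)&&\text{for }2e^{-n^2}\le\rho\le e^{-n}&&\text{(if }k\ge1),\\
w&=e_i-N's_i+O(1)&&\text{for }n\le s_i\le T_i+\log c_0&&(i\ge1).
\end{aligned}\tag{5.3}$$
Here $c_0>0$ is fixed so that the balls $\mathcal B_{2c_0}(q_i)$ are disjoint and lie in $\{\frac12<\rho<2\}$.

Let $r=e^{n^2}$, or $r=e^{-n^2}$ when $k\ge1$. Consider the connected *cluster region*
$$\{r/2\le\rho\le2r\}\setminus\bigcup_{r_i=r}\mathcal B_{c_0r}(p_i).$$
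By (5.1), (5.3) and condition 2, on this region $w=-\bar cn^2+O(1)$, where $\bar c=c_\pm$ in Case A and $\bar c=1$ in Case B. Comparing with the last line of (5.3) gives
$$e_i=N'T_i-\bar cn^2+O(1)\qquad(i\ge1).$$
If $e_i>0$, condition 3 forces $T_i=2n$, and the formula gives $e_i<0$. If $e_i<0$, condition 3 forces $T_i=n^3$, and the formula gives $e_i>0$. So for large $n$ all the $e_i$ vanish.

### The truncation is inactive

Put $R_n=e^{n^2+n}$. We now have $w\le-cn$ on all necks and cluster regions, for some $c>0$. By (5.1), the same holds for $2e^{n^2}\le\rho\le R_n$.

The only other region outside the sets $K_i$ is the innermost ball $\mathcal B_{r/2}$. Here $r=e^{-n^2}$ if $k\ge1$, and $r=e^{n^2}$ in Case B. This ball carries mass $o(1)$. So (2.4) and (5.1) give
$$w\le-\bar cn^2+\tfrac b2\log(\rho/r)+O(1)\quad\text{in }\mathcal B_{r/2}.$$

Hence $We^u\le h$ in $\overline{\mathcal B}_{R_n}\setminus\bigcup K_i$. Therefore $f=VWe^u$ in $\overline{\mathcal B}_{R_n}$, where
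$$V=1+\sum_{i\in I}\chi_i\Big(\frac{g_i}{We^u}-1\Big).$$
This function is continuous. It tends to $1$ uniformly, by (5.2) and because $W/W(p_i)\to1$ on $\operatorname{supp}\chi_i$ for $i\ge1$.

The total mass tends to $tM$, and all but $o(1)$ of it lies in $\mathcal B_{2e^{-n}R_n}$. So $u_n=u(R_n\cdot)+b\log R_n$ and $V_n=V(R_n\cdot)$ have the required properties. The boundary oscillation is bounded by (5.1). ∎

## 6. Proof of Theorem 3

Here $F=|\cdot|$. For $j=1$ we use dilations of the radial solution, so let $j\ge2$. Fix $0<\varepsilon<\frac18$. It suffices to find a solution in $B_{1/2}$ whose mass is within $\varepsilon$ of $jM$ and which is at most $-1/\varepsilon$ outside $B_{3\varepsilon}$. The theorem then follows by letting $\varepsilon\to0$ and rescaling.

We place the bubbles using a large $N$-harmonic background. The argument combines penalization, the improvement of Moser's inequality under symmetry (an idea of Moser and Aubin), and Struwe's monotonicity trick.

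### The background

On the planar disc of radius $2$, let $h_\tau$ solve $\Delta_Nh_\tau=0$ with boundary values $\cos\tau\cos j\vartheta+\sin\tau\cos2j\vartheta$. By uniqueness, $h_\tau$ is invariant under the dihedral group $D_j$ of order $2j$, and $h_\pi=-h_0$. By comparison, $h_\tau$ depends continuously on $\tau$. So for some $\tau$ we have $h_\tau(\varepsilon,0)=h_\tau(2\varepsilon,0)$.

A nonconstant planar $p$-harmonic function is $C^1$ and has isolated critical points [14]. Since $\partial_2h_\tau=0$ on the $x_1$-axis, $h_\tau$ is not constant on the segment $I=[\varepsilon,2\varepsilon]e_1$. Thus a suitable function $h=\pm h_\tau+\text{const}$ satisfies $\max_Ih=0$ and is negative at both ends of $I$.

Regard $h$ as an $N$-harmonic function on $B=B_1\subset\mathbb R^N$. It is invariant under $\Gamma=D_j\times\{\pm\mathrm{Id}_{N-2}\}$. Let
$$D=\Gamma\{x:\varepsilon\le x_1\le2\varepsilon,\ |(x_2,\dots,x_N)|\le\delta\},\qquad\Sigma=\{x\in\Gamma I:h(x)=0\}.$$
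We take $\delta$ so small that $D$ consists of $j$ disjoint cylinders in $B_{3\varepsilon}$. The compact set $\Sigma$ lies in the interior of $D$. Let $j_x$ be the size of the orbit of $x$. Then $j_x=j$ on $\Gamma I$, and $j_x\ge2j$ on $D\setminus\Gamma I$.

### A constrained minimum

Let $G(x,t)=e^t$ if $x\in D$ or $t\le0$, and let $G(x,t)=1+t$ otherwise. Let $K\to\infty$, and let $L\in[L_0K,(L_0+1)K]$, where $L_0=2\|h\|_\infty+2$. All error terms below are uniform in $L$.

For $\Gamma$-invariant $v\in W_0^{1,N}(B)$, put $u=Kh-L+v$ and
$$\mathcal E(v)=\int_B\big[\Phi(K\nabla h+\nabla v)-\Phi(K\nabla h)-D\Phi(K\nabla h)\cdot\nabla v\big].$$
The last term integrates to zero, and the whole integrand is at least $c|\nabla v|^N$. Define
$$e(L)=\min\Big\{\mathcal E(v):\int_BG(x,u)\ge1\Big\}.$$
By (2.2), the constraint is preserved under weak limits, so the minimum is attained. Since $\mathcal E$ is convex and $v=0$ is not admissible, every minimizer satisfies $\int G=1$.

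Hölder's inequality gives the following remark.

**(∗)** If $\|\nabla v\|_N^N\le CK$ and $|Z|\le CK^{-N}$, then the contribution of the set $Z$ to $\mathcal E(v)$ is $\int_Z\Phi(\nabla v)+o(K)$.

**Upper bound.** Fix $p_0\in\Sigma$ and take
$$v=\gamma_1\sum_{p\in\Gamma p_0}\min\Big\{T,\log_+\frac1{K|x-p|}\Big\},\qquad N'T=L+N\log K+C.$$
For large $C$ this function is admissible, as one sees by integrating $e^u$ over $B_{e^{-T}/K}(p_0)$. Also $\int\Phi(\nabla v)=j\kappa\gamma_1^NT=jMN'T$. By (∗),
$$e(L)\le jML+o(K).\tag{6.1}$$

**Localization and lower bound.** Let $v$ be a minimizer, so that $\|\nabla v\|_N^N\le CK$. Put $\tilde v=(v-K^{3/4})_+$. By Sobolev's inequality, $|\{\tilde v>0\}|$ decays faster than any power of $K$, and $\|\tilde v\|_N\to0$. By (∗), $\int\Phi(\nabla\tilde v)\le e(L)+o(K)$. Since $u\le-K/2+\tilde v$, we also have $\int_{B\setminus D}G\to0$.

By (2.2) and Young's inequality,
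$$M\log\int_Be^\varphi\le\int_B\Phi(\nabla\varphi)+C\qquad\text{for }\varphi\in W_0^{1,N}(B).$$
Let $B'$ be a ball about $x\in D$, so small that the $j_x$ images of $2B'$ are disjoint and lie in $B$. Take $\varphi=q\zeta\tilde v$, where $q\ge1$ is fixed and $\zeta$ is a cutoff between $B'$ and $2B'$. By symmetry,
$$\log\int_{B'}e^{qu}\le q\Big(K\sup_{B'}h-L\Big)+\frac{q^Ne(L)}{j_xM}+o(K).\tag{6.2}$$

If $x\in D\setminus\Sigma$, then either $h(x)<0$ or $j_x\ge2j$. In both cases (6.1) shows that the right side of (6.2) is at most $-cK$, provided $B'$ is small and $q>1$ is close to $1$. So $\int_De^u\to1$, and this mass concentrates on $\Sigma$.

Now cover $\Sigma$ by finitely many arbitrarily small balls and use (6.2) with $q=1$. This gives $e(L)\ge jML-o(K)$.

### Conclusion

The function $e$ is nondecreasing, and its total increase over our interval of length $K$ is $jMK+o(K)$. So we can choose a point of differentiability $L$ with $0\le e'(L)\le jM+o(1)$.

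A minimizer satisfies $-\Delta_Nu=\lambda G_t(x,u)$ for some $\lambda$. This holds first for invariant test functions, and then for all test functions by averaging over $\Gamma$. Fix an invariant $\varphi$ with $\int G_t\varphi=1$. By the implicit function theorem, a function of the form $v+(s\int G_t+o(s))\varphi$ is admissible for $L+s$. Hence
$$e(L+s)\le e(L)+s\lambda\int G_t+o(s)$$
for both signs of $s$, and so $e'(L)=\lambda\int G_t$. Since $\int G_t\to1$, we obtain $0\le\lambda\le jM+o(1)$.

Near each point of $B\setminus\Sigma$, the function $\lambda G_t$ is bounded in $L^q$ for some $q>1$. This follows from (6.2) and from $G_t\le1$ outside $D$. Applying (S1) to $u+K/2\le\tilde v$ shows that $u\to-\infty$ locally uniformly in $B\setminus\Sigma$. So for large $K$,
$$-\Delta_Nu=\lambda e^u\ \text{ in }B_{1/2},\qquad\int_{B_{1/2}}e^u\to1.$$

Apply Theorem 1 with the constant potentials $\lambda$. The mass concentrates on the null set $\Sigma$, so $S$ is a nonempty $\Gamma$-invariant subset of $\Sigma$. It has at least $j$ points, each of mass at least $M$. Hence $\lambda\to jM$. For large $K$, the function $u+\log\lambda$ is the required solution. ∎

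## 7. Proof of Theorem 4

Suppose that solutions $u_n$, with potentials $V_n$, satisfy
$$u_n(y_n)+(N-1)\inf_\Omega u_n\to\infty,\qquad y_n\in K.$$
Then $u_n(y_n)\to\infty$.

### Rescaling

Fix $d_0>0$ with $2d_0<\operatorname{dist}(K,\partial\Omega)$, and $c>0$ with $\mathcal B_c\subset B_{1/2}$. Let $x_n$ maximize $(d_0-|x-y_n|)^Ne^{u_n(x)}$ on $\overline B_{d_0}(y_n)$. Put
$$\delta_n^{-N}=V_n(x_n)e^{u_n(x_n)},\qquad R_n=\frac{c(d_0-|x_n-y_n|)}{\delta_n},\qquad L_n=\frac{cd_0}{\delta_n}\ge R_n.$$
Then
$$N\log R_n\ge u_n(y_n)-C,\qquad N\log L_n=u_n(x_n)+O(1).\tag{7.1}$$

The function $v_n=u_n(x_n+\delta_n\cdot)-u_n(x_n)$ solves $-Q_Fv_n=f_n=\tilde V_ne^{v_n}$ near $\overline{\mathcal B}_{L_n}$, where $A^{-2}\le\tilde V_n\le A^2$. It satisfies $v_n(0)=0$, and $v_n\le N\log2$ in $\mathcal B_{R_n}$. Since $\delta_n\le C/R_n$, the modulus of continuity of $V_n$ gives
$$|\tilde V_n-1|\le\epsilon_n:=C/\log R_n\quad\text{in }\mathcal B_{\sqrt{R_n}}.$$
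By (S2), (S3) and Lemma 2.1, a subsequence converges locally uniformly to a solution of $-Q_Fv=e^v$ in $\mathbb R^N$.

### A quantitative lower bound for the mass

**Claim.** *There are functions $0\le g_n\le f_n$, supported in $\mathcal B_{R_n}$, such that*
$$\int g_n\ge M-C\epsilon_n,\qquad\int g_n\log_+\rho\le C.\tag{7.2}$$

If $\int e^v>M$, including the case of infinite mass, restrict $f_n$ to a fixed large ball.

Otherwise Lemma 2.2 shows that $v\to-\infty$ at infinity. So (T) holds, and Lemma 3.2 gives $\int e^v=M$. Fix $\varepsilon>0$ with $\gamma(M-\varepsilon)>N$ and $2A^2\varepsilon\le\varepsilon_0$. Fix $r_0$ with $\int_{\mathcal B_{r_0}}e^v>M-\varepsilon$. Let $r_n\le\sqrt{R_n}$ be the largest radius with $\int_{\mathcal B_{r_n}}f_n\le M+\varepsilon$. Then $r_n\to\infty$.

By Lemma 2.2, $v_n+N\log\rho\le C$ for $2r_0\le\rho\le r_n/2$. Then (2.5) and (2.6) give, for some $\beta>0$,
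$$e^{v_n}\le C(1+\rho)^{-N-\beta}\quad\text{in }D_n:=\mathcal B_{r_n/4}.\tag{7.3}$$
In particular $\int_{D_n}f_n\to M$ and $\int_{D_n}f_n\log_+\rho\le C$.

To obtain a rate we use Ding's level-set argument (see [4]). Let $t_0=\max_{\partial D_n}v_n$. For $t\ge t_0$ put
$$E_t=D_n\cap\{v_n>t\},\qquad\mathsf a(t)=|E_t|,\qquad\mathsf e(t)=\int_{E_t}e^{v_n}.$$
The Wulff inequality $\int_{\partial^*E}F(-\nu)\ge N\kappa^{1/N}|E|^{1/N'}$, with $\nu$ the outer normal, holds for every gauge [9]. Testing with truncations gives $-\frac d{dt}\int_{E_t}F(\nabla v_n)^N=\int_{E_t}f_n$ for a.e. $t$. By the coarea formula and Hölder's inequality, for a.e. $t>t_0$,
$$N\kappa^{1/N}\mathsf a^{1/N'}\le-\frac d{dt}\int_{E_t}F(\nabla v_n)\le(-\mathsf a')^{1/N'}\big((1+\epsilon_n)\mathsf e\big)^{1/N}.$$
Since $\mathsf e'=e^t\mathsf a'$ a.e., this says that
$$-(\mathsf e^{N'})'\ge\Big(\frac M{1+\epsilon_n}\Big)^{\frac1{N-1}}e^t\mathsf a.$$
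The function $\mathsf e$ is nonincreasing, so integration gives
$$\mathsf e(t_0)^{N'}\ge\Big(\frac M{1+\epsilon_n}\Big)^{\frac1{N-1}}\big(\mathsf e(t_0)-e^{t_0}\mathsf a(t_0)\big).$$
By (7.3), $e^{t_0}\mathsf a(t_0)\le Cr_n^{-\beta}$. Also $\mathsf e(t_0)$ is bounded below, because $t_0\to-\infty$ and $v_n\to v$. Hence
$$\int_{D_n}f_n\ge M-C\epsilon_n-C_1r_n^{-\beta}.$$

If $r_n=\sqrt{R_n}$, take $g_n=f_n\mathbf 1_{D_n}$. Otherwise the annulus $\mathcal B_{r_n}\setminus D_n$ carries mass $\varepsilon+o(1)$. In that case add to $f_n\mathbf 1_{D_n}$ the fraction of $f_n\mathbf 1_{\mathcal B_{r_n}\setminus D_n}$ that has mass $C_1r_n^{-\beta}$. This increases the second integral in (7.2) by at most $C_1r_n^{-\beta}\log r_n\le C$. The claim is proved.

### Conclusion

Let $\tilde v=v_n-\inf_{\mathcal B_{L_n}}v_n+1\ge1$. On the support of $g_n$,
$$\tilde v\le k_n:=N\log2+1-\inf_{\mathcal B_{L_n}}v_n.$$
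Test the equation in $\mathcal B_{L_n}$ with $\psi^N\tilde v^{1-N}$, where $\psi=1-\log_+\rho/\log L_n$. We have $\psi^N\ge1-N\log_+\rho/\log L_n$ and $L_n\ge R_n$. So (7.2) and (2.3) give
$$M-C\epsilon_n\le\int g_n\psi^N\le k_n^{N-1}N\kappa\,(\log L_n)^{1-N}.$$
Thus $k_n\ge(\gamma_1-C\epsilon_n)\log L_n$. Now use (7.1), together with $\gamma_1-N=N'$ and $\epsilon_n\log R_n=C$. For large $n$,
$$\begin{aligned}
\inf_\Omega u_n&\le u_n(x_n)-k_n+C\le-(N'-C\epsilon_n)\log L_n+C\\
&\le-(N'-C\epsilon_n)\log R_n+C\le-\frac{u_n(y_n)}{N-1}+C .
\end{aligned}$$
This contradicts the choice of $u_n$. ∎
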